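\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Light--heavy hole conversion in tunnel ionization of deep
acceptors by terahertz radiation in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phonon-assisted tunnel ionization in a magnetic field $\mathbf B$ is
calculated for a degenerate valence band. For radiation polarized along
$\mathbf B$ the exponent is that of a light hole in zero magnetic field.
For perpendicular polarization the established single-mass formula fails
at every $B>0$, because the light hole turns into a heavy hole under the
barrier. The correct exponent is obtained from matching upper and lower
bounds for all frequencies, magnetic fields and mass ratios. It contains
a term $|B|^3$ in weak fields. When only the light holes are strongly
quantized it approaches twice the single-mass value.
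\end{abstract}

\section{Overview}

An intense terahertz field ionizes a deep impurity even if the photon
energy is a small fraction of the binding energy~\cite{review}. The
lattice supplies most of the energy, and the carrier completes its escape
by tunneling. The emission rate $e(E)$ grows with the field amplitude as
\begin{equation}
\ln\frac{e(E)}{e(0)}\simeq\frac{e^2E^2(\tau^*)^3}{3m^*\hbar}.
\label{law}
\end{equation}
The effective time $\tau^*$ depends on the radiation frequency $\omega$
and on the tunneling time $\tau=\hbar/2kT\pm\tau_1$, where $\tau_1$ is
set by the local vibration.

A magnetic field $\mathbf B\perp\mathbf E$ bends the tunneling path. This
was calculated for a static barrier in~\cite{Kotova}, for phonon-assisted
emission in a dc field in~\cite{PY}, and for any frequency
in~\cite{MGPY,MPY}. Ganichev et al.~\cite{source} observed the resulting
suppression in Ge:Hg and described it by the formula for $\tau^*$ given in
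their Eq.~(3). To my knowledge this is still the theory in use. It assumes
a carrier with one isotropic mass.

Mercury in germanium, however, is an acceptor, and the emitted hole has
two masses, $m_l<m_h$. At $B=0$ light holes dominate the tunneling
(see~\cite{Dargys} and references therein), which suggests putting
$m^*=m_l$. But the two branches meet wherever the kinetic energy vanishes,
and this can happen at complex momentum. A hole reflected obliquely from a
linear potential at $B=0$ is known to change branch at such a point under
the barrier~\cite{SS,DP,PS}. Mixing of the branches in crossed fields is
the subject of~\cite{Gorb}, which I have not been able to consult. I know
of no treatment of its effect on ionization.

In this work the problem of~\cite{source} is solved for the four-band
Luttinger Hamiltonian. The Lorentz force gives the hole a transverse
momentum and so moves the point of zero kinetic energy from the exit of
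the barrier into its interior. The hole arrives at that point as a light
particle and leaves it as a heavy one. The conversion carries no
exponential penalty, and it therefore changes $\tau^*$ itself.

\section{Tunneling of holes in alternating fields}

Let $\mathbf B\parallel z$, let $\boldsymbol\pi$ be the kinetic momentum,
and put $\pi_\pm=\pi_x\pm i\pi_y$. In the basis
$J_z=\frac32,\frac12,-\frac12,-\frac32$ the spherical Luttinger
Hamiltonian~\cite{Luttinger} can be written with Kane's coupling matrix
$T$ as
\begin{equation}
\begin{gathered}
H_0=\frac{\pi^2}{2m_h}+\frac12\Big(\frac1{m_l}-\frac1{m_h}\Big)T^\dagger T+Z,\\
T=\begin{pmatrix}
-\frac{\sqrt3}{2}\pi_+&\pi_z&\frac12\pi_-&0\\[2pt]
0&-\frac12\pi_+&\pi_z&\frac{\sqrt3}{2}\pi_-
\end{pmatrix}.
\end{gathered}
\label{H}
\end{equation}
For commuting momenta $T^\dagger T/\pi^2$ projects on light holes. The
Zeeman term $Z$ may be any real diagonal matrix.

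The acceptor at $\mathbf r=0$ is coupled to the four band components by a
contact matrix element. The golden rule gives
\begin{equation}
e(E)\propto\int\rho(\varepsilon)P(\varepsilon)\,d\varepsilon,\qquad
\rho(\varepsilon)=\sum_{\nu,n}|\psi_{\nu n}(0)|^2\,
\delta(\varepsilon-\varepsilon_\nu-n\hbar\omega).
\label{rate}
\end{equation}
Here $\psi_{\nu n}$ are the harmonics of the Floquet states of the band in
the fields $\mathbf B$ and $\mathbf E\cos\omega t$, with quasienergies
$\varepsilon_\nu$. The factor $P(\varepsilon)$ is the probability density
for the lattice to release the hole at energy $\varepsilon$. As
in~\cite{review}, the phonon-assisted regime is defined by expanding
$\ln P$ to first order,
\begin{equation}
P(\varepsilon)=P(0)\,e^{-2\tau\varepsilon/\hbar}.
\label{P}
\end{equation}
This restriction is lifted in Sec.~\ref{direct}.

Let $\sigma\in[0,\tau]$ be the imaginary time, counted from the exit of
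the barrier back to the impurity, and let a dot denote $d/d\sigma$. Put
$\omega_{l,h}=eB/m_{l,h}$. A \emph{history} is a function
$\omega_c(\sigma)$ with values in $[\omega_h,\omega_l]$. Define
\[
A(\sigma)=\frac{\sinh\omega\sigma}{\omega},\qquad
\theta(\sigma)=\int_0^\sigma\omega_c\,d\sigma',\qquad\Theta=\theta(\tau),
\]
and
\begin{align}
S[\omega_c]&=\min_{\eta(0)=\eta(\tau)=0}\int_0^\tau
\Big[\omega_c(A-\eta)^2+\frac{\dot\eta^2}{\omega_c}\Big]d\sigma
\label{Smin}\\
&=\int_0^\Theta\!A^2d\theta-\int_0^\Theta\!\!\int_0^\Theta\!A(\theta)A(\theta')\,
\frac{\sinh\theta_<\,\sinh(\Theta-\theta_>)}{\sinh\Theta}\,d\theta\,d\theta'.
\label{Sint}
\end{align}
In the second line $A$ is regarded as a function of $\theta$, and
$\theta_<$, $\theta_>$ are the smaller and the larger of $\theta,\theta'$.
The kernel is the Green function of the Euler equation
$\eta-d^2\eta/d\theta^2=A$. It is positive, so $\eta\ge0$.

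\begin{theorem}
Fix $B,\tau,\omega>0$, $m_l<m_h<\infty$ and $Z$. In the model
(\ref{H})--(\ref{P}), as $E\to\infty$,
\begin{equation}
\ln\frac{e(E)}{e(0)}=\frac{e^2E^2(\tau^*)^3}{3m_l\hbar}+O(E),\qquad
(\tau^*)^3=\frac{3S_*}{\omega_l}.
\label{main}
\end{equation}
For $\mathbf E\parallel\mathbf B$, $S_*=\omega_l\int_0^\tau A^2d\sigma$, so that
$(\tau^*)^3=3(\sinh2\omega\tau-2\omega\tau)/4\omega^3$ at every $B$.

For $\mathbf E\perp\mathbf B$, $S_*$ is the maximum of $S[\omega_c]$ over
all histories. It is attained only for
\begin{equation}
\omega_c=\omega_h\quad(0<\sigma<\sigma_c),\qquad
\omega_c=\omega_l\quad(\sigma_c<\sigma<\tau),
\label{hist}
\end{equation}
where $\sigma_c$ is the unique root in $(0,\tau)$ of
\begin{equation}
e^{-\Theta}\!\int_0^{\sigma_c}\!\cosh\omega\sigma\cosh\theta\,d\sigma
+\int_{\sigma_c}^\tau\!\cosh\omega\sigma\cosh(\Theta-\theta)\,d\sigma=A(\tau).
\label{root}
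\end{equation}
\end{theorem}

For the history (\ref{hist}) all the integrals are elementary. For
constant $\omega_c$ the minimizer in (\ref{Smin}) is
\begin{equation}
\eta=\frac{\omega_c^2}{\omega(\omega_c^2-\omega^2)}
\Big(\sinh\omega\sigma-\frac{\sinh\omega\tau}{\sinh\omega_c\tau}\sinh\omega_c\sigma\Big),
\label{single}
\end{equation}
and the two terms of $3S/\omega_c$ are the two integrals in Eq.~(3)
of~\cite{source}. With $m^*=m_l$ that formula is thus the value at
$\sigma_c=0$, which is never the maximum.

\section{Theoretical technique}

I use units $\hbar=eB=1$ and put $F=eE$ and $g=(\omega_l-\omega_h)/2$.
The gauge is $\pi_x=k_x+y$, $\pi_y=-i\partial_y$, $\pi_z=k_z$, so that
$b=\pi_+/\sqrt2$ obeys $[b,b^\dagger]=1$. The electric field is along $y$.
For $\mathbf E\parallel\mathbf B$, $y$ is replaced by $z$ in the force
term. The letters $c,C$ denote positive constants that do not depend on
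$F$ or on the history.

By (\ref{rate}) and (\ref{P}), $e(E)$ is proportional to
$K=\int\rho\,e^{-2\tau\varepsilon}d\varepsilon$. By Parseval's identity,
$K$ is the average over $t$ of $\sum_\nu|\psi_\nu(0,t-i\tau)|^2$, where
$\psi_\nu(\mathbf r,t)$ is the full Floquet solution. Propagating from $t$
to $t-i\tau$ and using completeness of the states at real $t$ gives
\begin{equation}
\begin{gathered}
K=\sum_{j=1}^4\big\langle\|\Psi_j(\tau)\|^2\big\rangle_\varphi,\qquad
\partial_s\Psi_j=-(H_0-fy)\Psi_j,\\
\Psi_j(0)=\delta(\mathbf r)|j\rangle,\qquad f=F\cos(\varphi+i\omega\sigma).
\end{gathered}
\label{K}
\end{equation}
Here $s=\tau-\sigma$, $\varphi=\omega t$, and $|j\rangle$ are the basis
spinors. It must be shown that $\ln K=F^2S_*+O(F)$.

\subsection{The optimal history}

Let $G$ solve the scalar version of (\ref{K}), with $H_0$ replaced by
$\omega_c(\sigma)\pi^2/2$. After Fourier transformation in $x$ and $z$,
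$\|G\|^2$ is a Gaussian integral over $k_x,k_z$ and two paths $y(\sigma)$.
Its weight is positive at $f=0$, and the force adds a linear term to the
exponent. Dropping $\operatorname{Im}f$ can only increase the integral,
and $\operatorname{Re}f=F\dot A\cos\varphi$. Therefore
\begin{equation}
\|G\|^2\le Ce^{F^2S},\qquad
S=\max_{k,\;y(\tau)=0}\int_0^\tau
\Big[2\dot Ay-\frac{\dot y^2}{\omega_c}-\omega_c(k+y)^2\Big]d\sigma .
\label{Smax}
\end{equation}
For $\mathbf E\parallel\mathbf B$ the last term is absent. The maximum is
then $\int\omega_cA^2d\sigma$, which is largest for $\omega_c=\omega_l$.

For $\mathbf E\perp\mathbf B$ put $p=k+y$ and $\kappa=-\dot y/\omega_c$.
Up to the factor $F$, these are the real momentum across the electric
field and the imaginary momentum along it. The maximizer satisfies
\begin{equation}
\dot p=-\omega_c\kappa,\qquad\dot\kappa=\dot A-\omega_cp,\qquad
\kappa(0)=0,\quad\kappa(\tau)=A(\tau).
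\label{eom}
\end{equation}
The same equations follow from (\ref{Smin}) with $\kappa=A-\eta$ and
$p=\dot\eta/\omega_c$. Integration by parts shows that both extremal
values equal $\int\dot Ay\,d\sigma=\int\omega_cA\kappa\,d\sigma$. Thus
(\ref{Smax}) and (\ref{Smin}) define the same $S$. Solving (\ref{eom})
gives, for every history,
\begin{equation}
p_0\equiv p(0)=\frac1{\sinh\Theta}\int_0^\tau\dot A\,
[\cosh(\Theta-\theta)-1]\,d\sigma>0 .
\label{p0}
\end{equation}

The admissible functions $\theta(\sigma)$ form a compact set under uniform
convergence, and (\ref{Sint}) is continuous on it. Hence a maximizing
history exists. From (\ref{Smin}),
\begin{equation}
\delta S=\int_0^\tau(\kappa^2-p^2)\,\delta\omega_c\,d\sigma .
\label{var}
\end{equation}
A maximizer therefore has $\omega_c=\omega_l$ where $\kappa^2>p^2$ and
$\omega_c=\omega_h$ where $\kappa^2<p^2$. By (\ref{eom}),
\[
(\kappa+p)e^{\theta}=p_0+\int_0^\sigma\dot Ae^{\theta}d\sigma',\qquad
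(\kappa-p)e^{-\theta}=-p_0+\int_0^\sigma\dot Ae^{-\theta}d\sigma'.
\]
The first expression is positive. The second increases strictly from a
negative value, and it is positive at $\sigma=\tau$ because $\eta\ge0$
implies $p(\tau)\le0$. So there is exactly one switch, as in (\ref{hist}).
It occurs where $p_0=\int_0^{\sigma_c}\dot Ae^{-\theta}d\sigma$. Combining
this with (\ref{p0}) gives (\ref{root}).

To prove that the root is unique, put $h=\omega_h\sigma_c$,
$L=\omega_l(\tau-\sigma_c)$, $A_c=A(\sigma_c)$ and
$I=\int_0^{\sigma_c}\dot A\cosh\theta\,d\sigma\le A_c\cosh h$. The right
side of (\ref{root}) minus the left side is
\[
W=A_c-e^{-\Theta}I-R,\qquad
R=\omega_l\int_{\sigma_c}^\tau(A-A_c)\sinh[\omega_l(\tau-\sigma)]\,d\sigma,
\]
and
\[
dW/d\sigma_c=e^{-h}\big[\dot A(\sigma_c)\sinh\Theta-(\omega_l-\omega_h)e^{-L}I\big].
\]
Suppose that $W=0$ and $dW/d\sigma_c\le0$. Since
$\sinh\Theta\ge\cosh h\sinh L$, the ratio $\gamma=\dot A(\sigma_c)/A_c$
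is at most $\omega_le^{-L}/\sinh L$. In particular
$\gamma(\tau-\sigma_c)<1$. Concavity of $\ln A$ then gives
$A-A_c\le2\gamma(\sigma-\sigma_c)A_c$, whence
\[
R\le2A_ce^{-L}(1-L/\sinh L)\le A_ce^{-L}L^2/3 .
\]
But $W=0$ requires $R\ge A_c(1-e^{-L})>A_ce^{-L}L^2/2$, a contradiction.
So $W$ crosses zero only upward, and hence only once.

\subsection{Upper bound}

Put $\Phi=T\Psi$ and $h_{l,h}=\omega_{l,h}\pi^2/2-fy$. Direct
multiplication gives $TT^\dagger=\pi^2+Z'$ with
$Z'=\operatorname{diag}(\frac12,-\frac12)$. Equation (\ref{K}) then
implies
\begin{equation}
\begin{aligned}
(\partial_s+h_h)\Psi&=-Z\Psi-gT^\dagger\Phi,\\
(\partial_s+h_l)\Phi&=-gZ'\Phi+
\big(f[T,y]-\tfrac12\omega_h[T,\pi^2]-TZ\big)\Psi .
\end{aligned}
\label{six}
\end{equation}
The left sides describe scalar particles of mass $m_h$ and $m_l$. Call an
operator \emph{linear} if it is a combination of $\mathbf r$,
$-i\nabla$, $F$ and $1$ with bounded coefficients. Every matrix element on
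the right of (\ref{six}) is linear.

Expand the solution in the right sides. The term of order $n$ is a
time-ordered integral, of volume $\tau^n/n!$, over at most $C^n$ products.
Each product is a scalar evolution with some history, interrupted by $n$
linear operators. The initial value $\Phi(0)$ may add one more. The scalar
Hamiltonians are quadratic, so a linear operator stays linear when it is
commuted to the final time. Each product thus becomes $R_0R_1\cdots R_nG$
with linear $R_i$, where $G$ is the scalar solution for that history.

The Gaussian $G$ is a multiple of the solution at $F=0$, displaced in
phase space by $O(F)$. Its widths are bounded above and below, because
$\omega_h\tau\le\Theta\le\omega_l\tau$. Gaussian moments therefore give
\[
\|R_0\cdots R_nG\|\le[C(F+\sqrt n+1)]^{n+1}\|G\| .
\]
Summing over $n$ and using (\ref{Smax}), one finds in both geometries
\begin{equation}
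\|\Psi_j(\tau)\|\le C\exp\big(\tfrac12F^2S_*+CF\big).
\label{up}
\end{equation}
This is the required upper bound on $K$.

The same bound holds for the first and second derivatives of $\Psi_j$ with
respect to $\varphi,k_x,k_z$. Each derivative adds only a linear operator
and a factor polynomial in $n$ and $F$.

\subsection{Lower bound}

It remains to exclude cancellation between the terms of this series.
Regard $\Psi_j(\tau)$ as a function of $(\varphi,k_x,k_z)$ whose values
are spinor functions of $y$. Agmon's interpolation inequality in three
variables~\cite{Agmon} states that
\[
\sup\|\Psi\|\le C\|\Psi\|_{L^2}^{1/4}\|\Psi\|_{H^2}^{3/4},
\]
where the $H^2$ norm includes derivatives up to second order. That norm is
bounded by (\ref{up}), and $\|\Psi_j\|_{L^2}^2\le CK$. It is therefore
enough to find one $j$ and one point $(\varphi,k_x,k_z)$ at which
\begin{equation}
\|\Psi_j(\tau)\|\ge c\exp\big(\tfrac12F^2S_*-CF\big).
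\label{low}
\end{equation}

\paragraph{Perpendicular fields.}
Take $\varphi=k_z=0$ and $k_x=Fk$, where $k$ maximizes (\ref{Smax}) for
the optimal history. The components $u$ with $J_z=\frac32$ and $w$ with
$J_z=-\frac12$ then decouple from the others. Use the Bargmann
representation~\cite{Bargmann}, in which $b^\dagger=\zeta$ and
$b=\partial\equiv\partial_\zeta$, and take $\zeta$ real. With
$\lambda=f/\sqrt2>0$ and
\[
\mathcal L_{l,h}=\partial_s+\omega_{l,h}\,\zeta\partial-\lambda(\zeta+\partial)+fk_x ,
\]
the equations are
\begin{align*}
\mathcal L_hu&=-\tfrac32g\,\zeta\partial u+\tfrac{\sqrt3}2g\,\zeta^2w-Z_1u,\\
\mathcal L_hw&=\tfrac{\sqrt3}2g\,\partial^2u-\tfrac12g\,\partial(\zeta w)-Z_2w .
\end{align*}
The constants $Z_{1,2}$ collect the Zeeman and zero-point terms.

Introduce $\chi=\partial u+\sqrt3\,\zeta w$. One has
$\mathcal L_l=\mathcal L_h+2g\zeta\partial$,
$[\mathcal L_h,\partial]=\lambda-\omega_h\partial$ and
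$[\mathcal L_h,\zeta]=\omega_h\zeta-\lambda$. The second derivatives
cancel, and for $\zeta>0$
\[
\mathcal L_lu=\tfrac12g\zeta\chi-Z_1u,\qquad
\mathcal L_h\chi=\lambda u+d\,\chi+\mu\,\partial u ,
\]
where
\[
d=\tfrac12g+\omega_h-Z_2-\lambda/\zeta,\qquad
\mu=-d-\tfrac32g-\omega_h-Z_1 .
\]
The substitution $v=\chi+qu$ with $q=\mu/(2g\zeta)$ removes the term
$\mu\,\partial u$. The result is the exact system
\begin{equation}
\begin{aligned}
\mathcal L_lu&=-(Z_1+\tfrac14\mu)\,u+\tfrac12g\zeta\,v,\\
\mathcal L_hv&=(d+\tfrac14\mu)\,v+
\big[\lambda+Dq-q(d+\tfrac14\mu+Z_1)\big]u ,
\end{aligned}
\label{coop}
\end{equation}
with $D=\partial_s+(\omega_h\zeta-\lambda)\partial$. Thus $u$ is
transported as a light hole and $v$ as a heavy one.

I evaluate $v$ at $s=\tau$ and $\zeta_*=Fp_0/\sqrt2$. The characteristics
running backward from this point obey
$d\zeta/d\sigma=\lambda-\omega_c\zeta$. Since $p_0>0$, they stay in the
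region $cF\le\zeta\le CF$ for every history. In this region $d$ and $\mu$
are $O(1)$, while $q$ and $Dq$ are $O(1/F)$. Hence the diagonal
coefficients on the right of (\ref{coop}) are bounded, and for large $F$
\emph{both off-diagonal coefficients are positive} and at least $cF$.

Start from $J_z=-\frac12$. Initially $u=0$, and $w$ is the Bargmann image
of $\delta(y)$,
\[
w=\pi^{-1/4}\exp\big(-\tfrac12\zeta^2+\sqrt2\,k_x\zeta-\tfrac12k_x^2\big).
\]
So $v=\sqrt3\,\zeta w>0$ at $s=0$. Now iterate (\ref{coop}) along the
characteristics. The diagonal coefficients contribute a factor between $c$
and $C$ along any path. The series in the off-diagonal coefficients
converges, and all its terms are nonnegative. Any part of it is therefore
a lower bound.

Keep the term $v\to u\to v$. Restrict the first transition to
$0<s<F^{-2}$ and the second to within $F^{-2}$ of $s=\tau-\sigma_c$. The
logarithm of the scalar solution at $\zeta_*$ has derivatives $O(F^2)$
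with respect to the switching times. For all these histories it is thus
within $O(1)$ of its value for the optimal one, $G_*$. The two couplings
and the initial factor $\zeta$ give at least $cF^3$, and the two time
integrals give $F^{-4}$. Hence
\[
v(\zeta_*,\tau)\ge cF^{-1}G_*(\zeta_*).
\]

As a function of $y$, $G_*$ is a positive Gaussian of width of order one.
By (\ref{Smax}) it is centered at $\pi_x=Fp_0$ and has height of order
$e^{F^2S_*/2}$. Its overlap with the normalized coherent state at
$\zeta_*$ is therefore
$G_*(\zeta_*)e^{-\zeta_*^2/2}\ge ce^{F^2S_*/2}$. On the other hand, every
Bargmann function obeys
\[
|\psi(\zeta)|\le e^{\zeta^2/2}\|\psi\|,\qquad
|\partial\psi(\zeta)|\le(1+\zeta^2)^{1/2}e^{\zeta^2/2}\|\psi\| ,
\]
so that $v(\zeta_*,\tau)\le CFe^{\zeta_*^2/2}\|\Psi(\tau)\|$. These three
estimates give (\ref{low}).

\paragraph{Parallel fields.}
Take $\varphi=k_x=0$, $k_z=0$ at the final time, and start from
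$J_z=\frac12$. The force shifts the longitudinal momentum to
$k_z=iFA(\sigma)$. The oscillator states $|1,\frac32\rangle$ and
$|0,\frac12\rangle$ span an invariant subspace of (\ref{H}). Their
amplitudes obey
\[
\partial_s\binom{a_1}{a_0}=
\Big[\tfrac12F^2A^2\operatorname{diag}(\omega_h,\omega_l)+O(FA+1)\Big]\binom{a_1}{a_0},
\]
with $a_1=0$ and $a_0=\pi^{-1/4}$ initially.

There is a constant $C_0$ such that, as long as $FA\ge C_0$, the
difference $|a_0|^2-|a_1|^2$ has a positive derivative wherever it
vanishes. Hence $|a_0|\ge|a_1|$ on this interval, and
\[
\partial_s\ln|a_0|\ge\tfrac12\omega_lF^2A^2-C(FA+1).
\]
On the remaining interval the matrix is bounded, so the norm changes by a
bounded factor. This gives (\ref{low}) and completes the proof of the
theorem.

\subsection{Transition to direct tunneling}\label{direct}

In very strong electric fields the expansion (\ref{P}) is inadequate. The
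appropriate limit lets the binding energy grow as $F^2$. Suppose that
$\ln P(\varepsilon)=-F^2J(\varepsilon/F^2)+o(F^2)$, locally uniformly in
$\varepsilon/F^2$, with $J$ finite and convex. Put
$\Lambda(\tau)=\sup_\xi[2\tau\xi-J(\xi)]$, and suppose that $\Lambda+S_*$
has its minimum at $\tau_0>0$. Assume finally the tail bound
$\ln P\le F^2\Lambda(\tau_0)-2\tau_0\varepsilon+o(F^2)$, uniformly in
$\varepsilon$. Then
\begin{equation}
\ln e(E)=F^2\big[\Lambda(\tau_0)+S_*(\tau_0)\big]+o(F^2).
\label{all}
\end{equation}

The upper bound follows from the tail bound and the theorem. The lower
bound is the usual tilting argument of large deviation theory. The
function $S_*(\tau)$ is differentiable, because it is the maximum of a
smooth function of $\sigma_c/\tau$ and $\tau$, attained at one point.
Apply the theorem at $\tau$ close to $\tau_0$. Chebyshev's inequality then
shows that the probability measure
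$\rho\,e^{-2\tau_0\varepsilon}d\varepsilon/K$ concentrates at
$\varepsilon/F^2=\xi_0=-S_*'(\tau_0)/2$. Minimality of $\tau_0$ gives
$\Lambda(\tau_0)=2\tau_0\xi_0-J(\xi_0)$. Restricting (\ref{rate}) to a
neighborhood of $\xi_0$ yields (\ref{all}).

\section{Results and application to Ge:Hg}

Let $\tau_\perp^*$ and $\tau_\parallel^*$ be the effective times in the two
geometries. Let $\tau_l^*$ be the value given by Eq.~(3) of~\cite{source}
with $m^*=m_l$.

\paragraph{Suppression.}
For all $B,\omega,\tau>0$,
\begin{equation}
\tau_l^*<\tau_\perp^*<\tau_\parallel^* ,
\end{equation}
and $\tau_\perp^*$ decreases strictly with $B$. The first inequality holds
because the all-light history is not a maximizer. For the other
statements, write (\ref{Smin}) with $\omega_c=eB/m(\sigma)$:
\[
(\tau_\perp^*)^3=3m_l\max_{m(\sigma)}\min_\eta\int_0^\tau
\Big[\frac{(A-\eta)^2}{m}+\frac{m\dot\eta^2}{(eB)^2}\Big]d\sigma .
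\]
The minimizer $\eta$ is nonzero. For each $m(\sigma)$ the minimum therefore
decreases strictly with $B$ and lies below $\int A^2d\sigma/m_l$. The
suppression reported in~\cite{source} thus persists in the degenerate
band, but it is always weaker than the light-hole formula predicts.

\paragraph{Weak magnetic fields.}
Put $a=(\sinh\omega\tau-\omega\tau)/(\omega^3\tau)$. By (\ref{p0}) and the
switching condition, both $p_0$ and $\sigma_c$ equal $\omega_la+O(B^2)$.
For $\sigma=O(B)$ one has $p=p_0+O(B^2)$ and $\kappa=\sigma+O(B^2)$.
Integrating (\ref{var}) as the switch moves from $0$ to $\sigma_c$ gives
$S_*-S[\omega_l]=\frac23(\omega_l-\omega_h)(\omega_la)^3+O(B^5)$, that is,
\begin{equation}
(\tau_\perp^*)^3=(\tau_l^*)^3+2\Big(1-\frac{m_l}{m_h}\Big)(\omega_la)^3+O(B^4).
\end{equation}
The single-mass expression is a power series in $B^2$. No choice of $m^*$
can reproduce this $|B|^3$ term.

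\paragraph{Strong magnetic fields.}
In (\ref{Smax}) one has
$\dot y^2/\omega_c+\omega_cp^2\ge|d(p|p|)/d\sigma|$. If $Y=\max y$, these
two terms integrate to at least $Y^2/2$, while the first term is at most
$2A(\tau)Y$. Hence $S_*\le2A(\tau)^2$ whatever the masses, and
\begin{equation}
\ln\frac{e(E)}{e(0)}\le\frac{2eE^2}{\hbar B}\,
\frac{\sinh^2\omega\tau}{\omega^2}+O(E).
\label{bound}
\end{equation}
The coefficient of $E^2$ is approached when $\omega_l\tau\to\infty$ and
$\omega_h\tau\to0$ at fixed $\omega\tau$. Indeed, for a switch at
$\tau-L/\omega_l$, Eq.~(\ref{Sint}) tends to $2A(\tau)^2\tanh(L/2)$, and
$L$ is arbitrary. In the same limit (\ref{single}) gives
$S[\omega_l]\to A(\tau)^2$. The single-mass theory then misses half of the
exponent.

\paragraph{Germanium.}
In the quasi-static limit $\omega\to0$, integration of (\ref{eom}) gives
\begin{gather*}
S_*=(\sigma_c-\kappa_c)\Big(\frac1{\omega_h}-\frac1{\omega_l}\Big)
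+\tau\Big(\frac{\cosh L-1}{\omega_l}-\kappa_ce^{-L}\Big),\\
\sigma_c-\kappa_ce^{-L}=\frac{\sinh L-L}{\omega_l},\qquad
\kappa_c=\frac{1-e^{-2\omega_h\sigma_c}}{2\omega_h},
\end{gather*}
with $L=\omega_l(\tau-\sigma_c)$.

Germanium has $m_l\approx0.043\,m_0$ and $m_h\approx0.35\,m_0$. At the
field of $7.4$~T and the temperature of $15$~K used in~\cite{source},
$\omega_l\tau\approx8$ and $\omega_h\tau\approx1$. For these rounded
values the quasi-static formulas give $\sigma_c\approx0.66\,\tau$ and
$S_*\approx1.09\,\tau^2$, compared with $S[\omega_l]\approx0.875\,\tau^2$.
The carrier is heavy during two thirds of the tunneling time, and the
exponent is larger by a quarter. The ratio
$(\tau_\perp^*/\tau_\parallel^*)^3$ of the slopes of $\ln e$ against $E^2$
rises from $0.33$ to $0.41$. At $\omega\tau=3$, which is close to the
$148\,\mu$m line, $\sigma_c\approx0.73\,\tau$ and the ratio rises from
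$0.49$ to $0.55$.

These numbers are predictions of the model and have not been fitted to the
measured curves. The calculation determines the exponent but not the
prefactor. It covers the two polarizations used in~\cite{source}, and it
neglects band warping, nonparabolicity, scattering and the Coulomb tail of
the ionized center.

In summary, a transverse magnetic field makes a hole change its mass while
it tunnels out of a deep acceptor. The ionization exponent is given by
Eqs.~(\ref{Sint})--(\ref{root}), which contain the earlier formula as the
case of equal masses. The correction is nonanalytic in weak fields and
amounts to about a quarter of the quasi-static exponent under the
conditions of the Ge:Hg experiment.

\end{document}
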